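\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathrsfs}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{Id}

\title[Quantum expanders and asymptotic dimension]{A short proof that quantum expanders force infinite asymptotic dimension}
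\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ch\'avez-Dom\'inguez and Swift \cite{CS} that equi-coarse containment of a sequence of reflexive quantum expanders forces a quantum metric space to have infinite asymptotic dimension. The proof makes no use of reflexivity, so it also answers their question of whether that hypothesis can be removed. It replaces the iteration of an isoperimetric inequality with one spectral estimate, modeled on Hoffman's bound for independent sets.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CS}, Ch\'avez-Dom\'inguez and Swift extend Gromov's notions of coarse embedding and asymptotic dimension \cite{Gromov} to the quantum metric spaces of Kuperberg and Weaver \cite{KW}. Their main result \cite[Theorem 5.13]{CS} is that a space of finite asymptotic dimension cannot equi-coarsely contain a sequence of quantum expanders whose metrics are operator reflexive, and they close by asking whether reflexivity is needed. Our aim is to prove this result directly from the definitions, for all quantum expanders. Quantum asymptotic dimension has since been extended to quantum coarse spaces in \cite{BES}, which the reader may consult for a broader view of the subject.

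The only earlier proof that we know is the one in \cite{CS}. It derives a vertex-isoperimetric inequality from the quantum Cheeger inequality of \cite{TKRWV} and applies it to larger and larger neighborhoods of a projection. Reflexivity is used to control the diameters of these neighborhoods. Diameter is then related to rank by proving that expanders are connected and invoking a separation lemma from \cite{Weaver}. None of these tools is needed here. We bound the rank of a projection by looking at a single vector in its range, and we apply the spectral gap to the sum of a whole separated family at once, so that no neighborhood is ever formed inside an expander.

Some of our ingredients are borrowed. The concluding count over the families of a cover is that of \cite[Proposition 5.4]{CS}, which is based on \cite{DS}. The spectral computation adapts the standard proof of Hoffman's ratio bound (see \cite{Haemers}) and of the expander mixing lemma \cite{AC}. Testing a quantum spectral gap on projections is an idea found in \cite{Hastings,LZ}; see also \cite{LQWWZ}, and see \cite{Ganesan} for Hoffman's chromatic bound in the setting of quantum graphs.

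Section \ref{sec:definitions} fixes the terminology for quantum metric spaces. Section \ref{sec:coarse} recalls the coarse notions from \cite{CS} and checks the elementary facts about them that we use. Section \ref{sec:expanders} contains the two estimates for expanders and the proof of the main result, Theorem \ref{thm:main}. No result of \cite{CS} is assumed.

\section{Definitions}\label{sec:definitions}

Our conventions are those of \cite{KW,CS}. Projections are always orthogonal, and $\inf\emptyset=\infty$. We write $M_n=\cB(\C^n)$, with identity $I_n$.

\begin{definition}[{\cite[Definition 2.3]{KW}}]
A \emph{quantum metric space} is a von Neumann algebra $\cM\subseteq\cB(\cH)$ together with weak*-closed self-adjoint subspaces $\cV_t\subseteq\cB(\cH)$, $t\ge0$, satisfying
\[
\cV_0=\cM',\qquad \cV_s\cV_t\subseteq\cV_{s+t},\qquad \cV_t=\bigcap_{s>t}\cV_s.
\]
\end{definition}

\begin{definition}[{\cite[Definitions 2.2--2.4]{CS}}]\label{def:metric-notions}
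The \emph{distance} between projections $Q,R\in\cM\overline{\otimes}\cB(\ell_2)$ is
\[
\dist(Q,R)=\inf\{t\mid Q(A\otimes\id)R\ne0\text{ for some }A\in\cV_t\}.
\]
This applies to projections in $\cM$ through the identification of $P$ with $P\otimes\id$. The \emph{diameter} of a nonzero projection $P\in\cM$ is
\[
\diam(P)=\sup\{\dist(Q,R)\mid Q(PAP\otimes\id)R\ne0\text{ for some }A\in\cB(\cH)\},
\]
and $\diam(0)=0$. For $r>0$, the \emph{open $r$-neighborhood} of $P$ is
\[
(P)_r=\id-\bigvee\{Q\in\cM\mid Q\text{ is a projection and }\dist(P,Q)\ge r\}.
\]
\end{definition}

\begin{definition}[{\cite[Definition 2.35]{KW}}]
The \emph{metric quotient} of $\cM$ given by a central projection $Z$ is the algebra $Z\cM\subseteq\cB(Z\cH)$ with the quantum metric $\{Z\cV_tZ\}_{t\ge0}$.
\end{definition}

A quotient isomorphic to $M_n$ may act with multiplicity, on a space $\C^n\otimes\mathcal{K}$. As usual, a quantum metric $\{\cV_t\}$ on $M_n$ is then identified with $\{\cV_t\otimes\cB(\mathcal{K})\}$. The extra tensor factor commutes with all the projections in Definition \ref{def:metric-notions}, so it changes neither distances nor diameters.

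\section{Coarse embeddings and asymptotic dimension}\label{sec:coarse}

A \emph{quantum function} is a unital weak*-continuous $*$-homomorphism of von Neumann algebras. It plays the role of taking preimages, so it points from the ambient space to the space contained in it. We state the next definition with the moduli $\tilde\omega$ and $\tilde\rho$ of \cite{CS} written out.

\begin{definition}[{\cite[Definitions 3.2 and 5.3]{CS}}]\label{def:equi-coarse}
A family of quantum functions $\phi_m\colon\cM\to\cN_m$ between quantum metric spaces is \emph{equi-coarse} if there are functions $f,g$, with $\lim_{t\to\infty}f(t)=\infty$ and $g$ finite-valued, such that
\begin{align*}
\dist(P,Q)\ge t&\implies\dist(\phi_m(P),\phi_m(Q))\ge f(t),\\
\diam(P)\le t&\implies\diam(\phi_m(P))\le g(t)
\end{align*}
for all $m$, all $t\ge0$ and all projections $P,Q\in\cM$. When such a family exists, $\cM$ \emph{equi-coarsely contains} the spaces $\cN_m$.
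\end{definition}

In the statement of \cite[Theorem 5.13]{CS} the same condition is named after the direction of the arrows: $\cM$ is ``equi-coarsely embeddable into'' the $\cN_m$.

\begin{remark}\label{rem:quotients}
The maps $X\mapsto ZX$ from $\cM$ onto its metric quotients are equi-coarse, with $f(t)=g(t)=t$ (compare \cite[Remark 3.6]{CS}). The condition on distances follows from $(ZP)(ZAZ)(ZQ)=Z(PAQ)Z$. For diameters, note that projections $Q,R\in Z\cM\overline{\otimes}\cB(\ell_2)$ satisfy
\[
Q(ZAZ\otimes\id)R=Q(A\otimes\id)R\qquad\text{for all }A\in\cB(\cH).
\]
Hence their distance is the same in $Z\cM$ as in $\cM$, and if they occur in the supremum defining the diameter of $ZP$ in $Z\cM$, then they also occur in the one defining the diameter of $P$ in $\cM$.
\end{remark}

\begin{definition}[{\cite[Definitions 4.1 and 4.2]{CS}}]
A family of projections in $\cM$ is a \emph{cover} if its supremum is $\id$, and is \emph{$r$-disjoint} if $(P)_r(Q)_r=0$ for any two distinct members $P,Q$. We write $\asdim(\cM)\le N$ if, for each $r>0$, there is a cover which is a union of $N+1$ $r$-disjoint families and whose members have uniformly bounded diameters. If this holds for no integer $N\ge0$, then $\asdim(\cM)=\infty$.
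\end{definition}

These notions enter the proof only through the following observations.

\begin{lemma}\label{lem:covers}
Let $\cM$ be a quantum metric space and let $r>0$.
\begin{enumerate}[(a)]
\item If $P,Q\in\cM$ are projections with $(P)_r(Q)_r=0$, then $\dist(P,Q)\ge r$.
\item If $\mathscr{P}$ is a cover for $\cM$ and $\phi\colon\cM\to M_n$ is a quantum function, then $\sum_{P\in\mathscr{P}}\rank(\phi(P))\ge n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A\in\cV_t$ with $t<r$. The operator $PA$ vanishes on the range of every projection in $\cM$ at distance at least $r$ from $P$, so $PA=PA(P)_r$. The same argument for $Q$ and $\id\in\cV_0$ gives $Q\le(Q)_r$. Thus $PAQ=PA(P)_r(Q)_rQ=0$.

(b) It suffices to show that the ranges of the $\phi(P)$ span $\C^n$. Let $v$ be orthogonal to all of them. The set $\{X\in\cM\mid\phi(X)v=0\}$ is a weak*-closed left ideal, and every such ideal has the form $\cM E$ for a projection $E\in\cM$ \cite[Proposition II.3.12]{Takesaki}. This ideal contains $\mathscr{P}$, so $E\ge\bigvee\mathscr{P}=\id$ and $v=\phi(E)v=0$.
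\end{proof}

\section{Quantum expanders and infinite asymptotic dimension}\label{sec:expanders}

In this section we show that a widely separated family of projections of bounded diameter occupies only a small fraction of a large expander, so that a fixed number of such families cannot cover it. Let $\tau=\frac1n\tr$, and regard $M_n$ as a Hilbert space with inner product $\pair{X}{Y}=\tau(Y^*X)$ and norm $\|\cdot\|_2$.

\begin{definition}[{\cite{Pisier}, \cite[Definitions 5.5 and 5.6]{CS}}]
Let $0<\varepsilon<1$. A \emph{$d$-regular $\varepsilon$-quantum expander} is a map $\Phi(X)=\frac1d\sum_{j=1}^dU_jXU_j^*$ on $M_n$, with each $U_j$ unitary, such that
\begin{equation}\label{eq:gap}
\|\Phi(X)\|_2\le(1-\varepsilon)\|X\|_2\qquad\text{whenever }\tau(X)=0.
\end{equation}
In a \emph{sequence} of such expanders $\Phi_m\colon M_{n_m}\to M_{n_m}$, the parameters $d$ and $\varepsilon$ are fixed and $n_m\to\infty$.
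\end{definition}

An expander determines a quantum metric on $M_n$, as in \cite[Section 5]{CS}. Namely, $\cV_0=\C I_n$, the space $\cV_k$ for $k\in\N$ is spanned by the $d^{2k}$ words
\begin{equation}\label{eq:words}
W=U_{i_1}^*U_{j_1}\cdots U_{i_k}^*U_{j_k},
\end{equation}
and $\cV_t=\cV_{\lfloor t\rfloor}$ in general.

A set of diameter at most $D$ lies in the ball of radius $D$ around any one of its points. The same reasoning, with a vector in place of a point, gives a cruder form of \cite[Lemma 5.11]{CS} that is enough for us.

\begin{lemma}\label{lem:rank}
Let $M_n$ carry the metric of a $d$-regular $\varepsilon$-quantum expander, and let $D\in\N$. If $P\in M_n$ is a projection with $\diam(P)\le D$, then $\rank(P)\le d^{2D}$.
\end{lemma}

\begin{proof}
We may assume that the range of $P$ contains a vector $v\ne0$. Let $R$ and $Q$ be the projections onto $\C v$ and $(\cV_Dv)^\perp$, respectively. Then $Q\cV_DR=\{0\}$, so $\dist(Q,R)\ge D+1>\diam(P)$. By the definition of diameter, $QPAv=QPAPRv=0$ for every $A\in M_n$, which means that $QP=0$. Hence the range of $P$ lies in $\cV_Dv$, a space of dimension at most $d^{2D}$.
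\end{proof}

The next proposition is the only place where the spectral gap is used.

\begin{proposition}\label{prop:packing}
Let $M_n$ carry the metric of a $d$-regular $\varepsilon$-quantum expander $\Phi$, and let $k,D\in\N$. If $(P_i)$ is an indexed family of projections in $M_n$ with $\diam(P_i)\le D$ for all $i$ and $\dist(P_i,P_j)>k$ for all $i\ne j$, then
\[
\sum_i\tau(P_i)\le\frac{d^{2D}}{n}+(1-\varepsilon)^{2k}.
\]
\end{proposition}

\begin{proof}
Put $\lambda=(1-\varepsilon)^{2k}$ and $\Psi=(\Phi^*\Phi)^k$, where $\Phi^*(X)=\frac1d\sum_jU_j^*XU_j$ is the adjoint of $\Phi$. The self-adjoint operator $\Phi^*\Phi$ fixes $I_n$, and by \eqref{eq:gap} its eigenvalues on $I_n^\perp$ lie in $[0,(1-\varepsilon)^2]$. Those of $\Psi$ on $I_n^\perp$ therefore lie in $[0,\lambda]$. Any projection $P$ can be written as $\tau(P)I_n+X$ with $X\perp I_n$ and $\|X\|_2^2\le\|P\|_2^2=\tau(P)$, and so
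\begin{equation}\label{eq:two-sided}
\tau(P)^2\le\pair{\Psi(P)}{P}\le\tau(P)^2+\lambda\tau(P).
\end{equation}

For $i\ne j$ we have $P_i\cV_kP_j=\{0\}$. In particular $P_iP_j=0$, so $E=\sum_iP_i$ is a projection. Also $P_i\Psi(P_j)=0$, because $\Psi(P_j)$ is the average of $WP_jW^*$ over the words \eqref{eq:words}. Using the lower bound in \eqref{eq:two-sided} for $E$, the upper bound for each $P_i$, and then Lemma \ref{lem:rank}, we get
\begin{align*}
\tau(E)^2\le\pair{\Psi(E)}{E}&=\sum_i\pair{\Psi(P_i)}{P_i}\\
&\le\sum_i\big(\tau(P_i)+\lambda\big)\tau(P_i)\le\Big(\frac{d^{2D}}{n}+\lambda\Big)\tau(E).
\end{align*}
Hence $\tau(E)\le d^{2D}/n+\lambda$, as claimed.
\end{proof}

We now obtain \cite[Theorem 5.13]{CS} without its reflexivity hypothesis.

\begin{theorem}\label{thm:main}
Let $\cM$ be a quantum metric space that equi-coarsely contains a sequence of $d$-regular $\varepsilon$-quantum expanders. Then $\asdim(\cM)=\infty$. This applies, in particular, if the members of such a sequence are metric quotients of $\cM$.
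\end{theorem}

\begin{proof}
Let $\phi_m\colon\cM\to M_{n_m}$ and $f,g$ be as in Definition \ref{def:equi-coarse}, and suppose that $\asdim(\cM)\le N$. Choose $k\in\N$ with $(N+1)(1-\varepsilon)^{2k}<1$, and then $r>0$ with $f(r)>k$. Take $r$-disjoint families $\mathscr{P}^0,\dots,\mathscr{P}^N$ whose union is a cover and whose members have diameter at most some $b<\infty$. Fix $D\in\N$ with $D\ge g(b)$. None of these choices depends on $m$.

By Lemma \ref{lem:covers}(a) and Definition \ref{def:equi-coarse}, each family $(\phi_m(P))_{P\in\mathscr{P}^j}$ satisfies the hypotheses of Proposition \ref{prop:packing}. Together with Lemma \ref{lem:covers}(b), this gives
\begin{equation}\label{eq:count}
1\le\sum_{j=0}^N\sum_{P\in\mathscr{P}^j}\tau(\phi_m(P))\le(N+1)\Big(\frac{d^{2D}}{n_m}+(1-\varepsilon)^{2k}\Big).
\end{equation}
Letting $m\to\infty$ contradicts the choice of $k$. The assertion about metric quotients follows from Remark \ref{rem:quotients}.
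\end{proof}

\begin{remark}
Classical expanders with their canonical quantum metrics, which are also discussed in \cite{CS}, are handled by the same argument. Let $G$ be a $d$-regular graph on $n$ vertices whose normalized adjacency operator $T$ has second largest eigenvalue at most $1-\varepsilon$, and view $\ell_\infty(G)$ as the diagonal of $M_n$. Its projections are the indicators $\chi_S$ of sets of vertices, with the usual distances and diameters, and a set of diameter at most $D$ has at most $(d+1)^D$ elements. The operator $\Psi=((\id+T)/2)^k$ on $\ell_\infty(G)$ satisfies \eqref{eq:two-sided} with $\lambda=(1-\varepsilon/2)^k$, and $\chi_S\Psi(\chi_{S'})=0$ when $S$ and $S'$ are more than $k$ apart. So Proposition \ref{prop:packing} holds with the bound $(d+1)^D/n+(1-\varepsilon/2)^k$, and the proof of Theorem \ref{thm:main} goes through with these constants.
\end{remark}

Finally, the degree enters \eqref{eq:count} only through the term $d^{2D}/n_m$. Theorem \ref{thm:main} therefore remains true when the $m$th expander has degree $d_m$, provided that $\varepsilon$ is fixed, $n_m\to\infty$ and $\log d_m/\log n_m\to0$.

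\begin{thebibliography}{LQWWZ25}

\bibitem[AC88]{AC}
N. Alon and F. R. K. Chung, \emph{Explicit construction of linear sized tolerant networks}, Discrete Math. \textbf{72} (1988), 15--19.

\bibitem[BES25]{BES}
B. M. Braga, J. Eisner, and D. Sherman, \emph{A quantization of coarse spaces and uniform Roe algebras}, arXiv:2501.00685.

\bibitem[CDS20]{CS}
J. A. Ch\'avez-Dom\'inguez and A. T. Swift, \emph{Asymptotic dimension and coarse embeddings in the quantum setting}, arXiv:2005.10443. Numbering refers to the arXiv version.

\bibitem[DS11]{DS}
A. Dranishnikov and M. Sapir, \emph{On the dimension growth of groups}, J. Algebra \textbf{347} (2011), 23--39.

\bibitem[Gan21]{Ganesan}
P. Ganesan, \emph{Spectral bounds for the quantum chromatic number of quantum graphs}, arXiv:2112.01726.

\bibitem[Gro93]{Gromov}
M. Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric group theory, Vol.~2, London Math. Soc. Lecture Note Ser., vol. 182, Cambridge Univ. Press, 1993.

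\bibitem[Hae21]{Haemers}
W. H. Haemers, \emph{Hoffman's ratio bound}, Linear Algebra Appl. \textbf{617} (2021), 215--219.

\bibitem[Has07]{Hastings}
M. B. Hastings, \emph{Random unitaries give quantum expanders}, Phys. Rev. A \textbf{76} (2007), 032315.

\bibitem[KW12]{KW}
G. Kuperberg and N. Weaver, \emph{A von Neumann algebra approach to quantum metrics}, Mem. Amer. Math. Soc. \textbf{215} (2012), no. 1010, 1--80.

\bibitem[LQWWZ25]{LQWWZ}
Y. Li, Y. Qiao, A. Wigderson, Y. Wigderson, and C. Zhang, \emph{On linear-algebraic notions of expansion}, Theory Comput. \textbf{21} (2025), no. 1, 1--28.

\bibitem[LZ08]{LZ}
A. Lubotzky and E. Zelmanov, \emph{Dimension expanders}, J. Algebra \textbf{319} (2008), 730--738.

\bibitem[Pis14]{Pisier}
G. Pisier, \emph{Quantum expanders and geometry of operator spaces}, J. Eur. Math. Soc. \textbf{16} (2014), 1183--1219.

\bibitem[Tak79]{Takesaki}
M. Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

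\bibitem[TKRWV10]{TKRWV}
K. Temme, M. J. Kastoryano, M. B. Ruskai, M. M. Wolf, and F. Verstraete, \emph{The $\chi^2$-divergence and mixing times of quantum Markov processes}, J. Math. Phys. \textbf{51} (2010), 122201.

\bibitem[Wea12]{Weaver}
N. Weaver, \emph{Quantum relations}, Mem. Amer. Math. Soc. \textbf{215} (2012), no. 1010, 81--140.

\end{thebibliography}

\end{document}
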